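\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\stab}{Stab}
\newcommand{\gitq}{\mathbin{/\mkern-4mu/}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\YQS}{\cY^{\mathrm{QS}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fC}{\mathfrak C}

\title{On the stability of quasismooth weighted hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Bunnett's theorem that, in a weighted projective space satisfying the condition $(\fC)$, quasismooth hypersurfaces of Cartier degree are stable and the non-reductive GIT quotient compactifies their moduli space. A product of resultants cuts out the quasismooth locus, and the derivative of one resultant trivialises the action of the unipotent radical. Neither the $\hat U$-theorem nor a Hilbert--Mumford criterion is used. The original statement allows one degree in which the stabilisers are known to be infinite; there stability fails, and we prove the remaining assertions. The method also shows that the moduli space is affine and that $(\fC)$ can be dropped.
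\end{abstract}

\maketitle

\section{Introduction}

We construct the moduli space of quasismooth weighted hypersurfaces, together with its compactification, by classical invariant theory. The ground field $k$ is algebraically closed and has characteristic $0$.

Let $X=\PP(a_0,\dots,a_n)=\proj S$ with $a_0\le\dots\le a_n$, and let $d$ be a Cartier degree, that is, a common multiple of the $a_i$. The group $G$ of graded automorphisms of $S$ acts on $\cY=\PP(S_d)$ and preserves the quasismooth locus $\YQS$. For $X=\PP^n$, Mumford's proof of stability takes a few lines \cite[Proposition 4.2]{MFK}: the smooth locus is the complement of the discriminant, and its orbits are closed because they all have the same dimension. For other weights $G$ usually has a non-trivial unipotent radical $U$, and then neither the existence of a quotient nor the finite generation of invariants is automatic.

Bunnett \cite[Theorem 5.18]{Bun} treats this problem under a condition $(\fC)$ on unipotent stabilisers. His proof uses the $\hat U$-theorems of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK1,BDHK2}, the non-reductive Hilbert--Mumford criterion, and a study of Newton polytopes based on Iano-Fletcher's criterion for quasismoothness. Hamilton, Hoskins and Jackson \cite{HHJ} have since simplified the general theory and given a proof of its Hilbert--Mumford criterion. We show that Mumford's argument extends directly, so that none of these tools is needed.

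\begin{theorem*}[Theorem \ref{main}]
Let $d>a_n$ be a Cartier degree, assume $(\fC)$, and linearise the action on $\cY$ by a well-adapted twist of $\cO(1)$. Then there is a geometric quotient $\YQS/G$. It is an affine coarse moduli space, and it is a dense open subset of $\cY\gitq G$, which is a projective variety. Moreover
\[\YQS\subset\cY^{\mathrm s}\]
unless $d=a_{n-1}+a_n$. In that degree quasismooth hypersurfaces are semistable and not stable.
\end{theorem*}

Two points should be noted when comparing this with \cite{Bun}. First, stability is asserted there for all Cartier degrees $d\ge a_n+2$. For $d=a_{n-1}+a_n$ this is false for every linearisation (Example \ref{counter}). The necessary correction to the degree bound for finite stabilisers is due to Esser \cite[Theorem 3.1]{Ess} and is recorded in \cite{BN}. Second, $\cO(1)$ has no non-constant invariants until it is twisted by a character. The compactification in \cite{Bun} comes from a well-adapted twist, which is the purpose of the hypothesis $N\gg d$ there, while its Newton polytopes are centred at another twist. We prove stability for that twist too (Remark \ref{other}).

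The main step is a formula, \eqref{tau} below, which produces a Tschirnhaus transformation from the derivative of a semi-invariant. We use it twice: once to form the quotient by $U$, and once to prove finite generation. Iterating it gives the following extension. The removal of $(\fC)$ was anticipated, by way of blow-ups, in \cite[Remark 5.19]{Bun}.

\begin{theorem*}[Theorem \ref{general}]
For suitable twists of $\cO(1)$, the same conclusions hold without $(\fC)$.
\end{theorem*}

The closest earlier arguments are the following. For $\PP(1,\dots,1,r)$, Bunnett \cite[Section 5.3]{Bun} forms $\YQS/G$ in stages as we do, taking the quotient by $U$ from the $\hat U$-theorem. A Tschirnhaus slice for the same spaces is used in \cite[Theorem 2.1]{dP}. Bunnett and Namanya \cite[Section 6]{BN} obtain affine moduli spaces of toric hypersurfaces under reductivity and discriminant hypotheses. Slices are a standard tool for unipotent quotients \cite{GP,BDHK2,HHJ}, and working locally over the reductive quotient of the minimal weight space, as we do in Proposition \ref{fg}, is also the approach of \cite{HHJ}. The contribution here is the explicit formula, its combination with the resultants of Section \ref{sec:disc}, and the resulting short proof of finite generation.

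\section{Linearisations and stability}

This section fixes the meaning of the theorem and lists the classical results on which its proof depends.

Throughout, $S=k[x_0,\dots,x_n]$ with $n\geq1$ and $\deg x_i=a_i$. The distinct values $b_1<\dots<b_l=b$ of the $a_i$ are called the \emph{weights}. Variables of weight $b$ are \emph{heavy} and the others are \emph{light}. We fix a Cartier degree $d>b$, so that $d\ge2b$. A form $f\in S_d$ is quasismooth if its partial derivatives $\partial_if$ have no common zero except the origin.

A graded automorphism sends each variable to a linear form in the variables of the same weight plus a polynomial in those of smaller weight. Hence $G=R\ltimes U$ is connected, where $R$ has one general linear factor for each weight and $U$ consists of the automorphisms whose linear part is the identity. The subgroup $D=\{x_i\mapsto t^{a_i}x_i\}$ acts on $S_d$ by $t^d$, and so trivially on $\cY$. If $X$ is well-formed then $G/D=\aut(X)$; we make no other use of well-formedness.

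\subsection{Twists}
Let $A$ be the ring of polynomial functions on $S_d$. A \emph{semi-invariant} is a non-zero $F\in A$ with $F(gf)=\chi(g)F(f)$ for a character $\chi$ of $G$. Its \emph{type} is the vector $\theta$ such that $\chi$ takes the value $\prod t_i^{\theta_i}$ on $x_i\mapsto t_ix_i$. As $\chi$ is a product of powers of determinants, $\theta$ determines $\chi$, and $\theta_i$ depends only on $a_i$.

Each monomial of $F$ is a product of coefficients of $f$ whose exponent vectors add up to $\theta$. Therefore all $\theta_i\ge0$, the polynomial $F$ is homogeneous of degree $\sum a_i\theta_i/d$, and $F(f)$ depends only on $f|_{x_i=0}$ if $\theta_i=0$. The \emph{level} of a non-constant semi-invariant is the least $a_i$ with $\theta_i>0$.

\begin{defn}
A \emph{twist} is a vector $\theta\in\QQ_{>0}^{n+1}$ such that $\theta_i$ depends only on $a_i$. We write $A(\theta)$ for the graded ring spanned by the semi-invariants with type in $\QQ_{\ge0}\theta$, and put $\cY\gitq_\theta G=\proj A(\theta)$.
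\end{defn}

If $\theta$ is scaled so that $\sum a_i\theta_i=d$, this is the enveloping quotient for $\cO(1)$ twisted by the rational character $\theta$. The notion of stability is that of \cite[Definition 2.2]{Bun}.

\begin{defn}\label{stable}
A point of $\cY$ is \emph{semistable} if it lies in $\cY_\sigma=\{\sigma\ne0\}$ for a non-constant semi-invariant $\sigma\in A(\theta)$ such that $\cO(\cY_\sigma)^G$ is finitely generated. It is \emph{stable} if $\sigma$ can be chosen so that, in addition,
\begin{itemize}
\item $\cY_\sigma\to\spec\cO(\cY_\sigma)^U$ is a principal $U$-bundle;
\item the $G$-orbits in $\cY_\sigma$ are closed;
\item $D$ has finite index in the stabiliser of every point of $\cY_\sigma$.
\end{itemize}
\end{defn}

Nothing is lost by requiring $\theta_i>0$. If $\theta_i<0$ there is no such $\sigma$. If $\theta_i=0$ then $\cY_\sigma$ contains a form without $x_i$, which violates the last condition.

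Let $\theta_+$ and $\theta_-$ be the sums of the heavy and of the light entries of $\theta$. The grading subgroup $\lambda_{g,N}$ of \cite{Bun} scales the light variables by $t^N$ and the heavy ones by $t^{-1}$. The twists which preserve its weights on $\cO(1)$, as in \cite[Remark 5.12]{Bun}, are those with $\theta_+=N\theta_-$, and there $N\gg0$. Alternatively one can fix $N$. The lowest weight after twisting is $-\sum_{a_i<b}(N+a_i/b)\theta_i$, which is close to $0$ exactly when $\theta_-/\theta_+$ is small. In either description, a statement holds for \emph{well-adapted} twists if there is an $N_0$ such that it holds whenever $\theta_+>N_0\theta_-$.

\subsection{Classical results}\label{classical}
\begin{enumerate}
\item[(a)] If a reductive group $H$ acts on an affine variety $Q$, then $\cO(Q)^H$ is finitely generated. If all orbits are closed, then $Q\to\spec\cO(Q)^H$ is a geometric quotient \cite[Chapter 1, \S2]{MFK}.
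\item[(b)] For $r$ ordinary forms of positive degrees $d_1,\dots,d_r$ in $r$ variables, the resultant is a polynomial in their coefficients which vanishes exactly when the forms have a non-trivial common zero. It is homogeneous of degree $\prod_{j\ne i}d_j$ in the $i$th form \cite[Chapter 13, \S1]{GKZ}.
\item[(c)] If $n+1$ homogeneous elements of $S$ have the origin as their only common zero, then their Koszul complex is exact in positive homological degrees \cite[Chapters 17 and 18]{Eis}.
\item[(d)] The lattice points of a rational polyhedral cone form a finitely generated monoid (Gordan's lemma). The normalisation of a finitely generated domain over $k$ is a finite module over it \cite[Corollary 13.13]{Eis}.
\end{enumerate}

\section{Automorphisms and weighted hypersurfaces}

We first extract the one consequence of $(\fC)$ that we need, and then compute the dimension of the stabilisers.

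\subsection{The unipotent radical}
For a weight $e$, let $U_e\subset U$ consist of the substitutions
\[u_p:x_i\longmapsto x_i+p_i\qquad(a_i=e)\]
which fix all other variables. Here the $p_i$ are forms of degree $e$ in the variables of weight less than $e$. We identify $U_e$ with the vector space of such tuples $p$. Composing substitutions one weight at a time shows that multiplication $U_{b_l}\times\dots\times U_{b_1}\to U$ is an isomorphism of varieties.

The minimal weight space $Z_{\min}\subset\cY$ consists of the forms in the heavy variables. The condition $(\fC)$ requires a trivial $U$-stabiliser at each point of $Z_{\min}$ which is semistable as an ordinary form in those variables; see \cite[Definition 2.13 and Proposition 5.9]{Bun}.

\begin{lemma}\label{C}
If $(\fC)$ holds, then $U=U_b$. In particular, no weight other than $b$ is a proper multiple of a weight.
\end{lemma}

\begin{proof}
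The Fermat form in the heavy variables has non-zero discriminant, so it is semistable. It is fixed by $U_e$ for all $e<b$, so these groups are trivial. If $e$ is a proper multiple of $a_j$, then $p_i=x_j^{e/a_j}$ defines a non-trivial element of $U_e$.
\end{proof}

\subsection{Dimension of the stabilisers}
The next argument goes back to Matsumura and Monsky \cite{MM}; compare \cite[Theorem 3.13]{Bun} and \cite[Theorem 3.1]{Ess}.

\begin{lemma}\label{stab}
For every $[f]\in\YQS$, the dimension of $\stab_G([f])/D$ is the number of pairs $i<j$ with $a_i+a_j=d$. It is thus independent of $f$, and it is zero if and only if $d\ne a_{n-1}+a_n$.
\end{lemma}

\begin{proof}
Since $D$ acts on $S_d$ by $t^d$, the dimension in question is that of the stabiliser of the vector $f$. The Lie algebra of this stabiliser consists of the derivations $\sum p_i\partial_i$ with $p_i\in S_{a_i}$ and $\sum p_i\partial_if=0$. By (c), the degree $d$ part of the Koszul complex of the $\partial_if$ gives an exact sequence
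\[\bigoplus_{i<j<m}S_{a_i+a_j+a_m-2d}\longrightarrow\bigoplus_{i<j}S_{a_i+a_j-d}\longrightarrow\bigoplus_iS_{a_i}\longrightarrow S_d,\]
and the Lie algebra is the kernel of the last map. As $d\ge2b$, the first term is zero and the second has one copy of $k$ for each pair with $a_i+a_j=d$.
\end{proof}

\begin{ex}\label{counter}
Quartics in $\PP(1,1,2,2)$ satisfy the hypotheses of \cite[Theorem 5.18]{Bun}; the condition $(\fC)$ holds because no non-zero translation preserves a non-degenerate quadratic form. The quasismooth quartic $x_0^4+x_1^4+x_2x_3$ is fixed by $(x_2,x_3)\mapsto(tx_2,t^{-1}x_3)$, so it is not stable for any linearisation.
\end{ex}

\section{Discriminants of weighted forms}\label{sec:disc}

Our aim here is a single invariant section whose non-vanishing locus is $\YQS$. We pass from weighted to ordinary forms by the substitution used for Jouanolou's anisotropic resultant \cite{Jou}.

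\begin{defn}
Let $e$ be $1$ or a weight, and let $I_e=\{i: e\mid a_i\}$. In the derivatives $\partial_if$ with $i\in I_e$, substitute $x_j=z_j^{a_j}$ for $j\in I_e$ and $x_j=0$ otherwise. This gives $|I_e|$ ordinary forms of degrees $d-a_i$ in $|I_e|$ variables. We denote their resultant by $\Delta_e(f)$.
\end{defn}

\begin{lemma}\label{disc}
We have $\YQS=\cY_{\Delta_1}\subset\cY_{\Delta_e}$. Each $\Delta_e$ is a semi-invariant. Up to a positive factor, its type has entries $1/(a_i(d-a_i))$ for $i\in I_e$ and $0$ for $i\notin I_e$.
\end{lemma}

\begin{proof}
Let $L\subset\mathbb A^{n+1}$ be the subspace where $x_j=0$ for all $j\notin I_e$. Its ideal is generated by all homogeneous elements of degree not divisible by $e$. So $L$ is $G$-invariant, and since $e\mid d$, the derivatives $\partial_jf$ with $j\notin I_e$ vanish on $L$. By (b), $\Delta_e(f)=0$ if and only if $f$ has a critical point in $L\setminus\{0\}$. This proves the first assertion and shows that the zero set of $\Delta_e$ is $G$-invariant.

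The form $\sum x_i^{d/a_i}$ is quasismooth, so $\Delta_e$ does not vanish on it. The connected group $G$ preserves each component of the zero set of $\Delta_e$, so $\Delta_e$ is a semi-invariant. The substitution $x_i\mapsto t_ix_i$ multiplies the $i$th derivative of $\sum x_i^{d/a_i}$ by $t_i^{d/a_i}$. By (b), the $i$th entry of the type is therefore $\frac d{a_i}\prod_{j\in I_e\setminus\{i\}}(d-a_j)$ for $i\in I_e$, and $0$ otherwise.
\end{proof}

For a twist $\theta$ and a weight $e=a_i$, put $w_e=e(d-e)\theta_i$.

\begin{lemma}\label{section}
Suppose that for every weight $e$ we have
\begin{equation}\label{cone}
w_e>\sum_{e'\mid e,\ e'\ne e}w_{e'},
\end{equation}
where $e'$ runs over weights. Then some product $\sigma$ of the $\Delta_e$ lies in $A(\theta)$ and satisfies $\cY_\sigma=\YQS$.
\end{lemma}

\begin{proof}
For $\epsilon\in\QQ$, define $c_e$ recursively by $w_e=\epsilon+\sum_{e'\mid e}c_{e'}$. When $\epsilon=0$, induction and \eqref{cone} give $0<c_e\le w_e$. So the $c_e$ remain positive for small $\epsilon>0$. By Lemma \ref{disc}, these equations express $\theta$ as a positive rational combination of the types of $\Delta_1$ and the $\Delta_e$. Clearing denominators gives a product $\sigma\in A(\theta)$ which has $\Delta_1$ as a factor, and $\cY_\sigma=\YQS$ by the same lemma.
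\end{proof}

\section{The moduli space and its compactification}

We now trivialise the action of $U$, deduce finite generation, and assemble the proof of the main theorem.

\subsection{Tschirnhaus transformations}
One removes the second term of $cy^m+f_1y^{m-1}+\cdots$ by subtracting $f_1/(mc)$ from $y$. In several variables, any semi-invariant of the right level can play the part of $c$.

\begin{lemma}\label{tsch}
Let $F$ be a semi-invariant of level $e$. There is a morphism $\tau:\cY_F\to U_e$ such that $\tau(u_pf)=\tau(f)+p$ for all $u_p\in U_e$.
\end{lemma}

\begin{proof}
Write $f=f_0+\sum_MMf_M$, where $M$ runs over the non-constant monomials in the variables of weight less than $e$, and $f_0$ and the $f_M$ involve only the other variables. Then $F(f)=F(f_0)$. Let $i$ and $j$ run over the indices of weight $e$, and write $p_j=\sum_{\deg M=e}p_{jM}M$. By Taylor's formula, replacing $f$ by $u_pf$ leaves $f_0$ unchanged and has the effect
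\[f_M\longmapsto f_M+\sum_jp_{jM}\,\partial_jf_0\qquad(\deg M=e).\]
Let $\theta$ be the type of $F$, so that $\theta_i>0$, and let $F'_{f_0}:S_d\to k$ be the differential of $F$ at $f_0$. The substitution $x_j\mapsto x_j+tx_i$ multiplies $F$ by $(1+t\delta_{ij})^{\theta_i}$. Differentiating at $t=0$ gives
\[F'_{f_0}(x_i\,\partial_jf_0)=\delta_{ij}\,\theta_iF(f_0).\]
By the last two displays, the expression
\begin{equation}\label{tau}
\tau_i(f)=\frac1{\theta_iF(f_0)}\sum_{\deg M=e}F'_{f_0}(x_if_M)\,M
\end{equation}
satisfies $\tau_i(u_pf)=\tau_i(f)+p_i$. It is homogeneous of degree $0$ in $f$, so $\tau=(\tau_i)$ is defined on $\cY_F$.
\end{proof}

Consequently, if $W$ is a $U_e$-invariant subvariety of $\cY_F$ or of $\{F\ne0\}\subset S_d$, the action gives an isomorphism
\begin{equation}\label{product}
U_e\times\bigl(W\cap\{\tau=0\}\bigr)\xrightarrow{\ \sim\ }W,
\end{equation}
with inverse $f\mapsto(\tau(f),u_{-\tau(f)}f)$.

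\subsection{Finite generation of the invariants}

\begin{prop}\label{fg}
Assume $(\fC)$. There is an $N_0$ such that, for every twist with $\theta_+>N_0\theta_-$, the inequalities \eqref{cone} hold and $A(\theta)$ is finitely generated.
\end{prop}

\begin{proof}
By Lemma \ref{C}, the sum in \eqref{cone} is empty unless $e=b$. So \eqref{cone} holds once $N_0$ is large.

Let $R'\subset R$ be the product of the special linear groups. Since $G/R'U$ is a torus, $B=(A^U)^{R'}$ is the span of all semi-invariants, and it is graded by type. The semi-invariants of level $b$ are the non-constant homogeneous $R'$-invariants of the form obtained from $f$ by setting the light variables to zero. By (a), they are polynomials in finitely many of them, say $F_1,\dots,F_r$.

As $U=U_b$, the isomorphism \eqref{product} shows that $A[1/F_i]^U$ is finitely generated. By (a), so is its ring of $R'$-invariants $B[1/F_i]$. We can therefore choose semi-invariants $H_1,\dots,H_s$ of level less than $b$ such that
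\[C=k[F_1,\dots,F_r,H_1,\dots,H_s]\]
contains every $\Delta_e$ and satisfies $C[1/F_i]=B[1/F_i]$ for all $i$. The type $\eta$ of each $H_j$ has $\eta_->0$, so we may enlarge $N_0$ until $\eta_+\le N_0\eta_-$ for all of these types.

Now let $\theta_+>N_0\theta_-$. By Gordan's lemma, $C(\theta)=C\cap A(\theta)$ is generated by finitely many non-constant monomials $\sigma_1,\dots,\sigma_q$ in the $F_i$ and $H_j$. Lemma \ref{section} shows that $q\ge1$. By the choice of $N_0$, no $\sigma_j$ is a monomial in $H_1,\dots,H_s$ alone, so each has some $F_i$ as a factor. Hence for any semi-invariant $P\in A(\theta)$ there is an $m$ with
\[\sigma_j^mP\in C(\theta)\qquad\text{for all }j.\]
We finish with a standard integrality argument (compare the proof of \cite[Theorem II.5.19]{Har}). For large $\nu$, the ideal $J=C(\theta)_{\ge\nu}$ lies in $(\sigma_1^m,\dots,\sigma_q^m)$. Thus $PJ\subset C(\theta)$, and comparing degrees gives $PJ\subset J$. Since $J$ is a non-zero finitely generated ideal, $P$ belongs to the normalisation of $C(\theta)$. By (d), $A(\theta)$ is a submodule of a finite $C(\theta)$-module, so it is finitely generated.
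\end{proof}

\subsection{Proof of stability}

\begin{theorem}\label{main}
Let $d>a_n$ be a Cartier degree and assume $(\fC)$. There is an $N_0$ such that the following hold for every twist with $\theta_+>N_0\theta_-$.
\begin{enumerate}
\item There is a geometric quotient $\YQS/G$. It is an affine variety and a coarse moduli space for quasismooth hypersurfaces of degree $d$.
\item Every point of $\YQS$ is semistable. All of them are stable if $d\ne a_{n-1}+a_n$, and none is stable otherwise.
\item The scheme $\cY\gitq_\theta G$ is a projective variety which contains $\YQS/G$ as a dense open subset.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{disc}, $\YQS$ is affine and lies in $\cY_{\Delta_b}$, and $\Delta_b$ has level $b$. Since $U=U_b$, the isomorphism \eqref{product} gives $\YQS\cong U\times Q$ with $Q$ affine. So $\YQS\to Q=\spec\cO(\YQS)^U$ is a trivial $U$-bundle, and $R=G/U$ acts on $Q$. By Lemma \ref{stab}, all $G$-orbits in $\YQS$ have the same dimension, so they are closed. They are the preimages of the $R$-orbits in $Q$, which are therefore closed too. By (a), $\cO(\YQS)^G=\cO(Q)^R$ is finitely generated, and
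\[\YQS\longrightarrow Q\longrightarrow\spec\cO(Q)^R\]
is a geometric quotient by $G$. Such a quotient is categorical and its points are the orbits, so it is a coarse moduli space. This proves (1).

Take $N_0$ from Proposition \ref{fg}. Lemma \ref{section} provides $\sigma\in A(\theta)$ with $\cY_\sigma=\YQS$. We have just checked every condition of Definition \ref{stable} for $\sigma$ except the last, which is decided by Lemma \ref{stab}. This proves (2).

A non-zero function $P/\sigma^m$ on $\cY_\sigma$ is invariant exactly when $P$ is a semi-invariant of the same type as $\sigma^m$. Hence $\YQS/G$ is the open subset $\{\sigma\ne0\}$ of $\proj A(\theta)$. It is dense because $A(\theta)$ is a domain, and $\proj A(\theta)$ is projective by Proposition \ref{fg}. This proves (3).
\end{proof}

\begin{rmk}\label{other}
The origin of the section polytope in \cite[Definition 5.14]{Bun} corresponds to the twist $\theta=(a_0,\dots,a_n)$. Apart from projectivity, the proof above uses only \eqref{cone}, and under $(\fC)$ this twist satisfies \eqref{cone}. Indeed, for a weight $e=b/r$, the inequality $d\ge2b$ gives
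\[\frac{w_e}{w_b}=\frac{d-e}{r^2(d-b)}\le\frac2{r^2}-\frac1{r^3}.\]
By Lemma \ref{C}, the values $r=2$ and $r=4$ cannot both occur. So the sum of these ratios over $r\ge2$ is at most $2\zeta(2)-\zeta(3)-1-\frac7{64}<0.98$. Thus (2) and the dense open embedding in (3) hold for this twist as well.

We do not claim finite generation for this twist, and the results invoked in \cite{Bun} do not supply it, since the twist need not be adapted. For example, when $X=\PP(1,1,2)$ and $d=8$, the monomials $x_2^4$ and $x_0^2x_2^3$ have distinct negative twisted $\lambda_{g,N}$-weights for every $N>0$.
\end{rmk}

\begin{rmk}
The Cartier hypothesis of \cite[Theorem 5.18]{Bun} is not repeated in the version displayed in the introduction of that paper, but it is needed. Take quintics in $\PP(1,1,2)$, among which $x_0x_2^2+x_1^3x_2+x_0^5$ is quasismooth. Every quintic is equivalent to one without the term $x_1x_2^2$, and then $(x_0,x_1,x_2)\mapsto(t^3x_0,tx_1,x_2)$ scales each of its monomials by $t^m$ with $m\geq3$. So $A(\theta)=k$ for $\theta=(s,s,\frac52-s)$ with $4s<3$, and well-adapted twists have no semistable points.
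\end{rmk}

\subsection{Arbitrary weights}
This last subsection is not needed for Theorem \ref{main}. Write $\theta(j)$ for the common entry of $\theta$ at the variables of weight $b_j$.

\begin{theorem}\label{general}
Let $d>a_n$ be a Cartier degree, with no assumption on the weights. There is an $N_0$ such that statements (1)--(3) of Theorem \ref{main} hold for every twist satisfying
\begin{equation}\label{steep}
\theta(j)>N_0\bigl(\theta(1)+\dots+\theta(j-1)\bigr)\qquad(1\le j\le l).
\end{equation}
\end{theorem}

\begin{proof}
The group $U_{b_1}$ is trivial. For $2\le j\le l$, let $F_j$ be a semi-invariant of level $b_j$, and let $\tau^j$ be the associated map \eqref{tau}. If $i<j$, an element $u\in U_{b_i}$ acts only on the variables of weight less than $b_j$, so \eqref{tau} gives $\tau^j(uf)=u(\tau^j(f))$ componentwise. Hence $U_{b_i}$ preserves $\{\tau^j=0\}$. We may therefore apply \eqref{product} for $j=l,l-1,\dots,2$ in turn, and we obtain
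\begin{equation}\label{iterated}
W\cong U\times\bigl(W\cap\{\tau^2=\dots=\tau^l=0\}\bigr)
\end{equation}
for every $U$-invariant open subset $W$ of $\cY$ or $S_d$ on which no $F_j$ vanishes. This applies to $W=\YQS$ with $F_j=\Delta_{b_j}$. For large $N_0$, \eqref{steep} implies \eqref{cone}. So the proof of Theorem \ref{main} carries over once we know that $A(\theta)$ is finitely generated.

Let $B_j$ be spanned by the constants and the semi-invariants of level at least $b_j$. The group $G$ surjects onto the graded automorphism group of $\bar S=S/(x_i:a_i<b_j)$, so $B_j$ is the span of all semi-invariants on $\bar S_d$. By \eqref{iterated} for $\bar S$ and by (a), the ring $B_j[1/(F_{j+1}\cdots F_l)]$ is finitely generated.

By descending induction on $j$, choose finite sets $\Phi_j$ of semi-invariants of level $b_j$, containing the $\Delta_e$ of that level, with the following property: for every choice of $F_i\in\Phi_i$, the rings $k[\Phi_j,\dots,\Phi_l]$ and $B_j$ become equal on inverting $F_{j+1}\cdots F_l$. Only generators of level $b_j$ have to be added at step $j$, because those of higher level are covered by step $j+1$.

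Enlarge $N_0$ so that the type of each member of $\Phi_i$ violates the $j$th inequality \eqref{steep} for every $j\ne i$. This is possible because both sides vanish for $j<i$, while the sum on the right is positive for $j>i$. If $\theta$ satisfies \eqref{steep}, then every non-constant monomial in these generators with type in $\QQ_{>0}\theta$ has a factor from each $\Phi_j$. The last paragraph of the proof of Proposition \ref{fg} now applies to $C=k[\Phi_1,\dots,\Phi_l]$, with the products $F_2\cdots F_l$ in place of the $F_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHK1} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. \textbf{11} (2018), 826--855.

\bibitem{BDHK2} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

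\bibitem{Bun} D.~Bunnett, \emph{On the moduli of hypersurfaces in toric orbifolds}, Proc. Edinb. Math. Soc. \textbf{67} (2024). Numbering refers to arXiv:1906.00272.

\bibitem{BN} D.~Bunnett and C.~Namanya, \emph{Finite automorphism groups of hypersurfaces via Bott vanishing}, arXiv:2609.38572.

\bibitem{dP} \emph{Cohomology of GIT and K-moduli spaces of degree-one del Pezzo surfaces}, preprint, arXiv:2612.45104.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Ess} L.~Esser, \emph{Automorphisms of weighted projective hypersurfaces}, J. Pure Appl. Algebra \textbf{228} (2024).

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{GP} G.-M.~Greuel and G.~Pfister, \emph{Geometric quotients of unipotent group actions}, Proc. London Math. Soc. (3) \textbf{67} (1993), 75--105.

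\bibitem{HHJ} E.~Hamilton, V.~Hoskins and J.~Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem{Har} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Jou} J.-P.~Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

\bibitem{MM} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\end{thebibliography}

\end{document}
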